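\documentclass[10pt]{article}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fO}{\mathfrak{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{A single boundary-to-incentre transition for Robin eigenvalues\\ with small favourable regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

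\begin{document}
\maketitle

\begin{abstract}
We minimise the positive principal Robin eigenvalue with weight $\kappa\1_D-\1_{\Omega\setminus D}$ over sets $D$ of small volume $\delta=\eps^N$ in a $C^2$ domain. Schneider, Schneiderov\'a and Zhang found a limiting threshold $\tau_*$ for the scaled Robin coefficient $\alpha\eps$. We show that an exact transition already takes place for every small $\delta$. There is one coefficient $\alpha_c(\delta)=\tau_*/\eps+\sigma_*+o(1)$ below which all optimal sets touch the boundary and above which none does. At $\alpha_c(\delta)$ both kinds are optimal. Uniformly in $\alpha_c(\delta)<\alpha\le\infty$, optimal sets lie at almost maximal distance from the boundary, and we give an explicit equivalent for the exponentially small correction to the eigenvalue. In a ball, the concentric ball is optimal exactly when $\alpha\ge\alpha_c(\delta)$. Below the transition we obtain the curvature correction at every scaled coefficient. We prove concentration at maximal mean curvature when $\alpha\eps$ is small and, for planar domains and large $\kappa$, on the whole boundary branch. We also bound $\tau_*$ explicitly from both sides.
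\end{abstract}

\section{Introduction}

\subsection{Problem and main conclusion}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded connected open set of class $C^2$, and fix $\kappa>0$. To a measurable set $D\subset\Omega$ we associate the weight $m_D=\kappa\1_D-\1_{\Omega\setminus D}$ and the problem
\begin{equation}\label{eq:problem}
-\Delta u=\lambda m_Du\quad\text{in }\Omega,\qquad \partial_\nu u+\alpha u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\alpha\in[0,\infty]$, and $\alpha=\infty$ is the Dirichlet condition. Write $\Lambda_\delta(\alpha)$ for the least positive principal eigenvalue among sets with $|D|=\delta$. A minimising set is the best position of a small favourable habitat for the survival of a diffusing population \cite{CC}. Throughout, $\eps=\delta^{1/N}$.

For small $\delta$, Neumann optimisers concentrate at boundary points of maximal mean curvature \cite{MPV,FMPV}. Dirichlet optimisers concentrate at incentres, that is, at points of maximal distance from the boundary \cite{FV}. On an interval, one critical Robin coefficient separates the two behaviours \cite{LLNP}.

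The closest earlier work is that of Schneider, Schneiderov\'a and Zhang \cite{SSZ}. They assume that $\alpha\eps$ has a finite limit $\tau$ and identify a threshold $\tau_*(N,\kappa)$. For $\tau<\tau_*$, optimal sets stay within distance $O(\eps)$ of the boundary. For $\tau>\tau_*$, their distance from the boundary is much larger than $\eps$, but their position is not determined. For $C^{2,1}$ domains and $\alpha=\tau_*/\eps+\sigma+o(1)$, they compute a first-order correction, which selects the regime unless it vanishes. The sign of its curvature coefficient is left open. A threshold of the same kind was found earlier by Berestycki and Wei \cite{BW} for least-energy solutions of a semilinear Robin problem. In that problem the interior spike sits in the innermost part of the domain, as in the Dirichlet theory of Ni and Wei \cite{NW}.

Our main conclusion is that, for each small $\delta$, the optimal set leaves the boundary at a single value of $\alpha$ and jumps directly to the incentres. This describes the whole range $0\le\alpha\le\infty$.

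\subsection{Main theorem}

We first fix notation; details are in Section~\ref{sec:setting}. The whole-space problem with unit favourable volume has value $k^2$, optimal set $B_{R_1}$ and normalised radial eigenfunction $\Phi$. Put
\[
a_\Phi:=\lim_{\rho\to\infty}\rho^{(N-1)/2}e^{k\rho}\Phi(\rho),\qquad
W_\eps(x):=\int_{\partial\Omega}\frac{e^{-2k|P-x|/\eps}}{|P-x|^{N-1}}\,dS(P)\quad(x\in\Omega).
\]
The Robin problem in $\Hh=\{y_N>0\}$ has value $\Lambda_\Hh(\tau)$. For $\tau\le\tau_*$, its normalised optimal eigenfunctions form a set $\fO_\tau$. With $y=(y',y_N)$, define
\begin{equation}\label{eq:TC}
T(v):=\int_{\partial\Hh}v^2,\qquad
\cC(v):=-\frac2{N-1}\int_\Hh\partial_Nv\;y'\cdot\nabla'v .
\end{equation}
Let $h_P$ be the sum of the principal curvatures of $\partial\Omega$ at $P$, positive for a ball, and let $\rho_\Omega$ be the inradius. Set
\[
\Gamma(\tau,\sigma):=\min_{P\in\partial\Omega,\ v\in\fO_\tau}\bigl(\sigma T(v)+h_P\cC(v)\bigr),\qquad
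\sigma_*:=\max_{P\in\partial\Omega,\ v\in\fO_{\tau_*}}\frac{-h_P\cC(v)}{T(v)} .
\]
Each optimal set is an open superlevel set of its eigenfunction. We call it \emph{attached} if its closure meets $\partial\Omega$, and \emph{detached} otherwise.

\begin{theorem}[Exact location transition]\label{thm:main}
For every sufficiently small $\delta$ there is $\alpha_c(\delta)\in(0,\infty)$ such that the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item All optimal sets are attached if $\alpha<\alpha_c(\delta)$, and all are detached if $\alpha>\alpha_c(\delta)$. Both kinds occur for $\alpha=\alpha_c(\delta)$. As $\delta\to0$,
\begin{equation}\label{eq:alphac}
\alpha_c(\delta)=\tau_*/\eps+\sigma_*+o(1).
\end{equation}
\item Uniformly for $\alpha_c(\delta)\le\alpha\le\infty$,
\begin{equation}\label{eq:exp-law}
\eps^2\Lambda_\delta(\alpha)-k^2=(1+o(1))\,2ka_\Phi^2\,\frac{\alpha\eps-k}{\alpha\eps+k}\,\min_\Omega W_\eps ,
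\end{equation}
where the fraction equals $1$ for $\alpha=\infty$. Every detached optimal set $D$, with barycentre $x_D$, satisfies
\[
D\subset B_{C\eps}(x_D),\qquad W_\eps(x_D)=(1+o(1))\min_\Omega W_\eps,\qquad
\dist(x_D,\partial\Omega)\ge\rho_\Omega-C\eps|\log\eps| .
\]
\item If $\alpha\eps=\tau+\sigma\eps+o(\eps)$ with $0\le\tau\le\tau_*$, then
\begin{equation}\label{eq:first-law}
\frac{\eps^2\Lambda_\delta(\alpha)-\Lambda_\Hh(\tau)}{\eps}\longrightarrow
\begin{cases}\Gamma(\tau,\sigma),&\tau<\tau_*,\\ \min\{0,\Gamma(\tau_*,\sigma)\},&\tau=\tau_*.\end{cases}
\end{equation}
Moreover, any sequence of attached optimal sets with $\delta\to0$ has a subsequence along which $\alpha\eps\to\tau\le\tau_*$, the sets shrink to a point $P\in\partial\Omega$, and the rescaled eigenfunctions converge to some $v\in\fO_\tau$. The point $P$ minimises $Q\mapsto h_Q\cC(v)$ on $\partial\Omega$.
\item There is $\tau_0(N,\kappa)\in(0,\tau_*]$ such that $\cC<0$ on $\fO_\tau$ for $0\le\tau\le\tau_0$. If $N=2$ and $\kappa$ exceeds an absolute constant, one can take $\tau_0=\tau_*$. In these ranges, attached optimal sets concentrate at points of maximal mean curvature.
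\end{enumerate}
\end{theorem}

The function $\Gamma(\tau_*,\cdot)$ is the boundary correction of \cite{SSZ}, and $\sigma_*$ is its only zero. Part (i) shows that both regimes occur in the degenerate case $\sigma=\sigma_*$, in every domain, and that the sign of $\alpha-\alpha_c(\delta)$ decides between them. Parts (iii) and (iv) extend the Neumann location law of \cite{FMPV} to every fixed finite $\alpha$. For $N=2$ and large $\kappa$ the picture is complete: optimal sets go to maximal curvature below $\alpha_c(\delta)$ and to incentres above it. We do not determine the sign of $\cC$ for all parameters.

The threshold itself can be estimated explicitly. Below, $K_\nu$ is the modified Bessel function and $\gamma$ is Euler's constant.

\begin{theorem}[Size of the threshold]\label{thm:bounds}
With $s(\xi)=\sqrt{k^2+|\xi|^2}$ for $\xi\in\R^{N-1}$,
\[
k<\tau_-:=\frac{\int s^{-1}e^{-2R_1s}\,d\xi}{\int s^{-2}e^{-2R_1s}\,d\xi}\ \le\ \tau_*\ \le\
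\tau_+:=k\,\frac{K_{N/2}(kR_1)}{K_{N/2-1}(kR_1)}\le k+\frac{N-1}{R_1}.
\]
If $N=2$, then $\tau_*^2/k\to\frac{\sqrt\pi}4e^{1/4-\gamma}$ as $\kappa\to\infty$.
\end{theorem}

For $N=2$ and $\kappa=1$ the bounds are $\tau_-\approx3.20$ and $\tau_+\approx3.66$; the computations in \cite{SSZ} indicate $\tau_*\approx3.2$. The inequality $\tau_*>k$ has a semilinear counterpart in \cite{BW}.

For small volume we can also decide when the concentric ball is optimal in a ball, a question studied in \cite{LLNP}.

\begin{corollary}[The ball]\label{cor:ball}
Let $\Omega$ be a ball and let $\delta$ be small. The concentric ball of volume $\delta$ is optimal if and only if $\alpha\ge\alpha_c(\delta)$. For $\alpha>\alpha_c(\delta)$ it is the only optimal set.
\end{corollary}

Section~\ref{sec:setting} contains a dual formulation and a compactness result that is uniform in $\alpha$. Section~\ref{sec:half} treats the half-space problem. Section~\ref{sec:bounded} returns to bounded domains. There the exact transition follows from a gap in the possible values of the boundary trace, and \eqref{eq:exp-law} follows from the dual formulation. Neither uniqueness nor nondegeneracy of half-space optimisers is needed.

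\section{Variational setting and uniform blow-up}\label{sec:setting}

\subsection{Optimisers and the dual formulation}

Let $X$ be $\R^N$, $\Hh$ or $\Omega_\eps:=\Omega/\eps$, and let $\tau\in[0,\infty]$. Put
\[
T(v)=\int_{\partial X}v^2,\qquad E_\tau(v)=\int_X|\nabla v|^2+\tau T(v).
\]
For $\tau=\infty$ we require $v\in H^1_0(X)$ and omit the last term. Let $\Lambda_X(\tau)$ be the largest constant such that
\begin{equation}\label{eq:basic}
E_\tau(v)\ge\Lambda_X(\tau)\int_Xm_Av^2\qquad\text{for all $v$ and all $A\subset X$ with $|A|\le1$}.
\end{equation}
Then $\Lambda_{\Omega_\eps}(\alpha\eps)=\eps^2\Lambda_\delta(\alpha)$. An \emph{optimiser} is a pair $(A,v)$ with $|A|=1$, $v\ge0$, $\int m_Av^2=1$ and $E_\tau(v)=\Lambda_X(\tau)$. Optimisers exist in $\Omega_\eps$ when $\delta<|\Omega|/(\kappa+1)$.

The following properties are standard \cite{LLNP,SSZ}. With $\lambda=\Lambda_X(\tau)>0$, an optimiser solves $-\Delta v=\lambda m_Av$ and $\partial_\nu v+\tau v=0$. It is positive in $X$ and continuous on $\overline X$. Its level sets are null, since $\Delta v=0$ almost everywhere on a level set. By the bathtub principle, $A=\{v>t\}$ for some level $t>0$. We write
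\[
\ell:=\sqrt\lambda,\qquad q:=(\kappa+1)\lambda,\qquad \mu:=qv\1_A,\qquad\text{so that}\quad(-\Delta+\lambda)v=\mu .
\]

We use two results on the limit problems; see \cite{FV} and \cite[Theorem~1.1 and Section~3]{SSZ}.
\begin{enumerate}[label=(F\arabic*)]
\item For every favourable volume, the whole-space optimiser is unique up to translation. It consists of a ball and a positive, radially decreasing function. For unit volume it is $(B_{R_1},\Phi)$, with value $k^2>0$.
\item The function $\Lambda_\Hh$ is positive, continuous and nondecreasing on $[0,\infty)$. There is $\tau_*\in(0,\infty)$ such that $\Lambda_\Hh<k^2$ on $[0,\tau_*)$ and $\Lambda_\Hh=k^2$ on $[\tau_*,\infty)$. Optimisers exist exactly for $\tau\le\tau_*$. At $\tau=0$, their even reflections are whole-space optimisers of volume two, up to normalisation.
\end{enumerate}
Extension by zero and (F1) show that $\Lambda_\Hh(\infty)=k^2$ and that this value is not attained.

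The next lemma is a form of the Birman--Schwinger principle.

\begin{lemma}[Dual inequality]\label{lem:dual}
Let $0<\lambda\le\Lambda_X(\tau)$ and $q=(\kappa+1)\lambda$. Let $G$ be the inverse of $-\Delta+\lambda$ in $X$ with Robin coefficient $\tau$. If $g\in L^2(X)$ vanishes outside a set of measure one, then
\[
q\langle g,Gg\rangle\le\|g\|_2^2 .
\]
Equality holds if $\lambda=\Lambda_X(\tau)$ and $g=\mu$ comes from an optimiser.
\end{lemma}

\begin{proof}
Let $w=Gg$, and let $g$ vanish outside $A$. By \eqref{eq:basic} and Cauchy--Schwarz,
\[
\langle g,w\rangle=E_\tau(w)+\lambda\|w\|_2^2\ge q\int_Aw^2\ge q\langle g,w\rangle^2/\|g\|_2^2 .
\]
For an optimiser, $G\mu=v$ and $q\langle\mu,v\rangle=\|\mu\|_2^2$.
\end{proof}

\subsection{Compactness for all Robin coefficients}

Choose coordinates centred at $P\in\partial\Omega$, with inner normal $e_N$. In a ball of fixed radius, $\Omega=\{x_N>\psi_P(x')\}$, where $\nabla\psi_P(0)=0$ and $\operatorname{tr}D^2\psi_P(0)=h_P$. We flatten $\Omega_\eps$ by the volume-preserving map
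\[
\Theta(y)=\bigl(y',\,y_N-\eps^{-1}\psi_P(\eps y')\bigr).
\]
To \emph{transplant} a function between $\Omega_\eps$ and $\Hh$ is to multiply it by a fixed cutoff $\chi(\eps y)$, equal to one near the origin and supported in the chart, and to compose it with $\Theta^{\pm1}$. Convergence near the boundary is understood after transplantation.

\begin{proposition}[Uniform blow-up]\label{prop:compact}
Let $X_j=\Omega_{\eps_j}$ with $\eps_j\to0$, or let $X_j=\Hh$. Let $(A_j,v_j)$ be optimisers in $X_j$ for coefficients $\tau_j\to\tau\in[0,\infty]$, with values $\lambda_j$ and levels $t_j$. After passing to a subsequence and applying rigid motions, $(A_j,v_j)$ converges to an optimiser $(A,v)$, with level $t$, in one of two ways:
\begin{enumerate}[label=(\alph*)]
\item $\tau\le\tau_*$, the origin lies on $\partial X_j$, and $v\in\fO_\tau$;
\item $\tau\ge\tau_*$, $\dist(0,\partial X_j)\to\infty$, and $(A,v)=(B_{R_1},\Phi)$.
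\end{enumerate}
In both cases $\lambda_j\to\Lambda_\Hh(\tau)$, $t_j\to t$ and $|A_j\triangle A|\to0$. The functions converge locally uniformly and locally in $H^1$, up to the boundary in case (a). There are $L,C,\vartheta>0$ such that
\begin{equation}\label{eq:agmon}
A_j\subset B_L,\qquad
\int_{X_j}e^{2\vartheta|y|}\bigl(|\nabla v_j|^2+v_j^2\bigr)+\int_{\partial X_j}e^{2\vartheta|y|}v_j^2\le C .
\end{equation}
\end{proposition}

\begin{proof}
First, $\limsup\lambda_j\le\Lambda_\Hh(\tau)$. If $X_j=\Hh$, this is (F2). Otherwise, transplant a compactly supported half-space competitor when $\tau<\infty$, and use a compactly supported interior competitor when $\tau=\infty$.

Put $u_j=v_j/\|v_j\|_2$. These functions are bounded in $H^1$. The Robin term has a favourable sign in Moser's iteration, so
\begin{equation}\label{eq:moser}
\sup_{B_1(y)\cap X_j}u_j\le C\|u_j\|_{L^2(B_2(y)\cap X_j)},
\end{equation}
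with $C$ independent of $y$, $j$ and $\tau_j$. Since $\int_{A_j}u_j^2>1/(\kappa+1)$, there are points $y_j$ with $\|u_j\|_{L^2(B_2(y_j)\cap X_j)}\ge c>0$. If $\dist(y_j,\partial X_j)\to\infty$, place the origin at $y_j$ and put $X=\R^N$. If this distance is bounded, place the origin at a nearest boundary point and put $X=\Hh$.

Along a subsequence, $\lambda_j\to\lambda$, $u_j$ converges weakly in $H^1_{\rm loc}$ to a nonzero $u\in H^1(X)$, and $\1_{A_j}$ converges weakly-$*$ to some $\theta$ with $0\le\theta\le1$ and $\int\theta\le1$. The limit solves $-\Delta u=\lambda((\kappa+1)\theta-1)u$. If $X=\Hh$, it satisfies the boundary condition with coefficient $\tau$; for $\tau=\infty$ this follows from $\tau_jT(u_j)\le C$. In particular $u>0$. Let $A$ maximise $\int_Au^2$ among sets of measure one. Then
\[
0<E_\tau(u)=\lambda\int\bigl((\kappa+1)\theta-1\bigr)u^2\le\lambda\int m_Au^2
\le\Lambda_\Hh(\tau)\int m_Au^2\le\Lambda_X(\tau)\int m_Au^2\le E_\tau(u).
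\]
Hence $\lambda=\Lambda_\Hh(\tau)=\Lambda_X(\tau)$, and a multiple $v$ of $u$ is an optimiser in $X$. By (F1) and (F2), we are in case (a) or, after a fixed translation, in case (b). Comparing the two equations for $u$ gives $\theta=\1_A$. As $|A_j|=|A|$, it follows that $|A_j\triangle A|\to0$.

The functions $u_j$ are uniformly bounded by \eqref{eq:moser}. Therefore
\[
E_{\tau_j}(u_j)+\lambda_j\|u_j\|_2^2=q_j\int_{A_j}u_j^2\longrightarrow q\int_Au^2=E_\tau(u)+\lambda\|u\|_2^2 .
\]
Each term on the left is lower semicontinuous, so each converges. This gives strong convergence, tightness in $L^2$ and convergence of the normalising factors. Local H\"older estimates give locally uniform convergence; at the boundary they are needed only for bounded $\tau_j$.

Along a further subsequence, $v_j\to v$ and $\1_{A_j}\to\1_A$ almost everywhere, which forces $t_j\to t$. Tightness and \eqref{eq:moser} give $v_j<t/2$ outside a fixed ball $B_L$, so $A_j\subset B_L$.

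Finally, test the equation with $e^{2\phi}v_j$, where $\phi=\vartheta\min\{|y|,M\}$ and $\vartheta^2<\lambda/2$. This yields
\[
E_{\tau_j}(e^\phi v_j)+(\lambda_j-\vartheta^2)\|e^\phi v_j\|_2^2\le q_j\int_{A_j}e^{2\phi}v_j^2\le C .
\]
Letting $M\to\infty$ and using the trace inequality proves \eqref{eq:agmon}.
\end{proof}

\section{The half-space problem}\label{sec:half}

In this section $(A,v)$ is an optimiser in $\Hh$ for some $\tau\le\tau_*$. We write $f=v|_{\partial\Hh}$ and $s=\sqrt{\lambda+|\xi|^2}$, and we put
\[
F(v):=\tfrac12\bigl(q(v^2-t^2)_+-\lambda v^2\bigr).
\]
Elliptic regularity gives $v\in H^2(\Hh)$, and $\nabla F(v)=\lambda m_Av\nabla v$ almost everywhere.

\subsection{Boundary contact and tangential symmetry}

The gluing used in the next proof comes from \cite{SSZ}, where contact is proved at $\tau_*$. We need strict contact for all $\tau\le\tau_*$.

\begin{lemma}[Strict boundary contact]\label{lem:contact}
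One has $\sup f>t$. The set $\fO:=\bigcup_{\tau\le\tau_*}\fO_\tau$ is compact in $H^1(\Hh)$ modulo tangential translations, with uniform bounds \eqref{eq:agmon}, and $\min_\fO T>0$.
\end{lemma}

\begin{proof}
If $f=0$, the zero extension of $v$ would be a whole-space optimiser vanishing on a half-space. Thus $f\ne0$. Testing the equation with $\partial_Nv$ gives $\int_{\partial\Hh}(|\nabla'f|^2-\tau^2f^2-2F(f))=0$. In terms of the unitary Fourier transform, this reads
\[
q\int_{\partial\Hh}(f^2-t^2)_+=\int(s^2-\tau^2)|\hat f|^2\,d\xi .
\]
Extend $v$ to $y_N<0$ by the function $U$ with tangential transform $e^{sy_N}\hat f$. Since $\lambda\le k^2$,
\[
0\le\int_{\R^N}\bigl(|\nabla U|^2-\lambda m_AU^2\bigr)=\int(s-\tau)|\hat f|^2\,d\xi .
\]
As $s^2-\tau^2>2\tau(s-\tau)$ almost everywhere, we obtain $\int(f^2-t^2)_+>0$.

Every optimal set in $\Hh$ therefore touches $\partial\Hh$. This excludes case (b) of Proposition~\ref{prop:compact} for $X_j=\Hh$, and the other assertions follow.
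\end{proof}

At $\tau=\tau_*$, the following symmetry is proved in \cite{SSZ} by a different method.

\begin{lemma}[Tangential symmetry]\label{lem:symmetry}
After a tangential translation, $v$ depends only on $|y'|$ and $y_N$.
\end{lemma}

\begin{proof}
Let $p_r>0$ be the Robin heat kernel of the half-line. The kernel
\[
G(x,y)=\int_0^\infty e^{-\lambda r}(4\pi r)^{-(N-1)/2}e^{-|x'-y'|^2/4r}\,p_r(x_N,y_N)\,dr
\]
is strictly decreasing in $|x'-y'|$. Replace each horizontal slice of $\mu$ by its symmetric decreasing rearrangement. This preserves $\|\mu\|_2$ and $|\{\mu>0\}|$. By Riesz's inequality it does not decrease the contribution of any pair of slices to $\langle\mu,G\mu\rangle$. Lemma~\ref{lem:dual} forces equality for almost every pair.

For a strictly decreasing kernel, equality in Riesz's inequality means that the two functions, if nonzero, are symmetric decreasing about a common centre \cite[Theorem~3.9]{LL}. Thus $\mu$ is symmetric about a vertical axis, and so is $v=G\mu$.
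\end{proof}

In particular $\int\partial_Nv\,\nabla'v=0$, so $\cC$ is invariant under tangential translations. It is continuous on $\fO$ by \eqref{eq:agmon}. For every symmetric matrix $\mathsf S$,
\begin{equation}\label{eq:isotropy}
-2\int_\Hh\partial_Nv\;\mathsf Sy'\cdot\nabla'v=\cC(v)\operatorname{tr}\mathsf S .
\end{equation}
An integral of this type also governs boundary spikes in \cite{BW}.

\begin{lemma}[Formulae for the curvature coefficient]\label{lem:formulae}
One has
\begin{equation}\label{eq:C-SSZ}
\cC(v)=\frac2{N-1}\int_\Hh y_N|\nabla'v|^2-\frac{T(v)}2+\frac{\tau T(v)-2\lambda}{N}\int_Ay_N .
\end{equation}
At $\tau=\tau_*$ this is the coefficient defined in \cite{SSZ}. If $N=2$, then also
\begin{equation}\label{eq:C-plane}
\tfrac12\cC(v)=q\int_\Hh y_2(v^2-t^2)_+-\lambda\int_\Hh y_2v^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\cL=|\nabla v|^2-2F(v)=|\nabla v|^2-\lambda m_Av^2+qt^2\1_A$. Let $Z$ be a polynomial vector field tangent to $\partial\Hh$. Testing with $Z\cdot\nabla v$, after a cutoff that is removed by \eqref{eq:agmon}, gives
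\[
\int_\Hh\bigl(\cL\dv Z-2\nabla v\cdot DZ\,\nabla v\bigr)+\tau\int_{\partial\Hh}f^2\dv'Z'=0 .
\]
The fields $(y_Ny',0)$, $y$ and $(0,y_N^2/2)$ yield, respectively,
\[
\cC(v)=\frac2{N-1}\int y_N|\nabla'v|^2-\int y_N\cL,\qquad
Nqt^2=2\lambda-\tau T(v),\qquad
\int y_N\cL=2\int y_N(\partial_Nv)^2 .
\]
Testing with $y_Nv$ gives $\int y_N\cL=T(v)/2+qt^2\int_Ay_N$. Together with the first two identities, this proves \eqref{eq:C-SSZ}. For $N=2$, the first and third identities give $\cC(v)=2\int y_2(|\nabla v|^2-\cL)=4\int y_2F(v)$.
\end{proof}

\subsection{Explicit bounds for the threshold}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:bounds}]
For the lower bound, restrict $w=\Phi(\cdot-R_1e_N)$ to $\Hh$, and take the tangent ball $B=B_{R_1}(R_1e_N)$ as favourable set. Integration by parts gives
\[
E_\tau(w)-k^2\int_\Hh m_Bw^2=\int_{\partial\Hh}(\tau w^2-w\,\partial_Nw).
\]
Outside $B$, the function $w$ is a multiple of the fundamental solution of $-\Delta+k^2$. Hence, with $s=\sqrt{k^2+|\xi|^2}$, the transforms of $w$ and $\partial_Nw$ on $\partial\Hh$ are $Cs^{-1}e^{-R_1s}$ and $Ce^{-R_1s}$. The right-hand side is therefore negative for $\tau<\tau_-$. Thus $\tau_*\ge\tau_-$, and $\tau_->k$ because $s>k$ almost everywhere.

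For the upper bound we adapt the level-set method of Bossel and Daners \cite{Bossel,Daners}. The function $\beta=-\Phi'/\Phi$ satisfies
\begin{equation}\label{eq:riccati}
\beta'+\frac{N-1}\rho\beta=\beta^2+k^2m_{B_{R_1}} .
\end{equation}
It equals $\sqrt\kappa\,k\,(J_{N/2}/J_{N/2-1})(\sqrt\kappa\,k\rho)$ for $\rho\le R_1$, and $k\,(K_{N/2}/K_{N/2-1})(k\rho)$ for $\rho\ge R_1$. Classically, the first quotient increases and the second decreases. Hence $\max\beta=\beta(R_1)=\tau_+$. Inserting $\beta'\le0$ in \eqref{eq:riccati} and letting $\rho\downarrow R_1$ gives $\tau_+\le k+(N-1)/R_1$.

Suppose that $\tau_+\le\tau<\tau_*$, and let $(A,v)$ be an optimiser at $\tau$. Let $v^*$ be the Schwarz rearrangement in $\R^N$ of its zero extension. Write $\{v^*>r\}=B_{\varrho(r)}$ and $b(r)=\beta(\varrho(r))\le\tau$. Since $v$ has no level set of positive measure, $b(v^*(x))=\beta(|x|)$.

Now use $|\nabla v|^2\ge2b(v)v|\nabla v|-b(v)^2v^2$, the coarea formula and the isoperimetric inequality:
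\begin{align*}
E_\tau(v)&\ge\int_0^\infty2r\,b(r)\Bigl(\mathcal H^{N-1}(\{v=r\}\cap\Hh)+\mathcal H^{N-1}(\{f>r\})\Bigr)dr-\int_\Hh b(v)^2v^2\\
&\ge\int_0^\infty2r\,\beta(\varrho(r))\,|\partial B_{\varrho(r)}|\,dr-\int_{\R^N}\beta^2(v^*)^2 .
\end{align*}
By \eqref{eq:riccati}, $\beta(\rho)|\partial B_\rho|=\int_{B_\rho}(\beta^2+k^2m_{B_{R_1}})$. The last line therefore equals $k^2\int m_{B_{R_1}}(v^*)^2=k^2$. This contradicts $\Lambda_\Hh(\tau)<k^2$.
\end{proof}

\subsection{The sign of the curvature coefficient}

\begin{proposition}[Small scaled coefficient]\label{prop:small-tau}
There is $\tau_0>0$ such that $\cC<0$ on $\fO_\tau$ for all $\tau\le\tau_0$.
\end{proposition}

\begin{proof}
At $\tau=0$, (F1) and (F2) give $v=V(|y|)$ after a translation. Hence
\[
\cC(v)=-\frac2{N-1}\int_\Hh V'(|y|)^2\,\frac{y_N|y'|^2}{|y|^2}<0 .
\]
The claim follows from the compactness of $\fO$ and the continuity of $\cC$.
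\end{proof}

In the next proof, the two terms in \eqref{eq:C-plane} may have the same order. Comparison with the whole plane decides which is larger.

\begin{proposition}[Large contrast in the plane]\label{prop:large-kappa}
Let $N=2$. For all sufficiently large $\kappa$, one has $\cC<0$ on $\fO$. Moreover, $\tau_*^2/k\to c_*:=\frac{\sqrt\pi}4e^{1/4-\gamma}$ as $\kappa\to\infty$.
\end{proposition}

\begin{proof}
Consider any sequence $\kappa\to\infty$, with optimisers $(A,v)$ at coefficients $\tau\le\tau_*$. Constants $C$ in this proof are absolute. There are compactly supported functions equal to one on a disc of unit area with arbitrarily small Dirichlet integral. Therefore $(\kappa+1)k^2\to0$. It follows that $q\to0$, $\ell\to0$ and $\tau\le\tau_+\to0$.

\emph{Step 1: $v$ is almost constant on $A$.}
Let $M=\sup v$ and $\eta(r)=\int(v-r)_+$ for $t\le r<M$, so that $-\eta'=|\{v>r\}|\le1$. Testing with $(v-r)_+$ gives $\|\nabla(v-r)_+\|_2^2\le qM\eta$. The Sobolev inequality in $\Hh$ gives $\eta\le C|\eta'|\,\|\nabla(v-r)_+\|_2$. Hence $\eta\le CqM(\eta')^2$, and integration yields $M-t\le CqM$.

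Define $u$ by $v=t(1+qu)$. Then $0<u\le C$ on $A$, and $u\le0$ elsewhere. The equation $v=G\mu$ becomes
\begin{equation}\label{eq:u-equation}
\frac1q+u(x)=\int_AG(x,y)\bigl(1+qu(y)\bigr)\,dy .
\end{equation}
Since $G>0$, we obtain the first of the following relations. The second follows from the first by integrating \eqref{eq:u-equation} over $A$.
\begin{equation}\label{eq:G-average}
\int_AG(x,y)\,dy=\frac1q+O(1)\quad(x\in A),\qquad
\iint_{A\times A}G=\frac1q+O(q).
\end{equation}
On the other hand, Lemma~\ref{lem:dual} gives $\iint_{S\times S}G\le1/q$ whenever $|S|=1$.

\emph{Step 2: $A$ is uniformly bounded.}
We have $G(x,y)=\frac1\pi\int_0^\infty\cos(\xi(x_1-y_1))\,g_\xi(x_2,y_2)\,d\xi$, where
\begin{equation}\label{eq:g}
g_\xi(z,z')=\frac{e^{-s|z-z'|}-e^{-s(z+z')}}{2s}+\frac{e^{-s(z+z')}}{s+\tau}.
\end{equation}
This one-dimensional Green function is positive and decreases in $\xi$. It satisfies $g_\xi\le1/s$, and $g_\xi(z,z)\ge1/(2s)$ when $s\ge\tau$. Also $g_\xi(z,z')=e^{-s(z'-z)}g_\xi(z,z)$ for $z\le z'$.

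Put $d=|x-y|$ and $z=\min\{x_2,y_2\}$. The integral over $\xi>1/d$ is bounded. Indeed, use exponential decay if $|x_2-y_2|\ge d/2$, and the second mean value theorem if $|x_1-y_1|\ge d/2$. Thus
\[
G(x,y)\le\frac1\pi\int_0^{1/d}g_\xi(z,z)\,d\xi+C .
\]
Next take $S=(0,1)\times(z,z+1)$. On $(z,z+1)^2$ one has $g_\xi\ge e^{-s}g_\xi(z,z)$. Hence
\[
\frac1q\ge\iint_{S\times S}G\ge\frac1\pi\int_0^1\Bigl(\frac{\sin(\xi/2)}{\xi/2}\Bigr)^2e^{-s}g_\xi(z,z)\,d\xi
\ge\frac1\pi\int_0^1g_\xi(z,z)\,d\xi-C .
\]
It follows that $G\le1/q+C+\pi^{-1}\log^+(1/d)$ everywhere. For fixed $L>1$ and $d\ge L$, it also follows that $G\le1/q+C-(2\pi)^{-1}\log L+o(1)$.

If $L$ is a large absolute constant, \eqref{eq:G-average} now gives $|A\setminus B_L(x)|<1/2$ for every $x\in A$. Hence $\operatorname{diam}A\le2L$. By Lemma~\ref{lem:contact}, we may translate tangentially so that $A\subset B_{2L}$.

\emph{Step 3: $A$ converges to a half-disc.}
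Let $y^*$ be the reflection of $y$ in $\partial\Hh$. Uniformly on bounded sets,
\begin{equation}\label{eq:G-expansion}
G=\frac1\pi\Bigl(\int_0^1\frac{d\xi}{s+\tau}-\gamma\Bigr)+G_0+o(1),\qquad
G_0(x,y):=-\frac1{2\pi}\log\bigl(|x-y|\,|x-y^*|\bigr).
\end{equation}
Indeed, the first term of \eqref{eq:g} produces $\frac1{2\pi}(K_0(\ell|x-y|)-K_0(\ell|x-y^*|))$. For the second term, subtract $\int_0^1(s+\tau)^{-1}d\xi$ and let $\ell,\tau\to0$, using
\[
\int_0^1\frac{e^{-\xi\zeta}-1}\xi\,d\xi+\int_1^\infty\frac{e^{-\xi\zeta}}\xi\,d\xi=-\log\zeta-\gamma\qquad(\operatorname{Re}\zeta>0).
\]

Let $S$ be the half-disc of unit area centred at the origin. Its radius is $R_2=\sqrt{2/\pi}$. By Step 1, $\iint_{A\times A}G_0\ge\iint_{S\times S}G_0-o(1)$. Take a weak-$*$ limit of $\1_A$ and reflect it evenly. The resulting density lies between $0$ and $1$, has mass two, and has logarithmic energy at least that of the disc of area two. By the strict Riesz inequality and the bathtub principle, it is the indicator of such a disc. Thus, after a bounded translation and along a subsequence, $|A\triangle S|\to0$.

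By \eqref{eq:u-equation} and \eqref{eq:G-expansion}, $u$ converges locally uniformly to a constant plus $\int_SG_0(\cdot,y)\,dy$. The limit is nonnegative on $S$ and nonpositive off $S$, so it equals $(R_2^2-|y|^2)/4$ on $S$. Consequently
\begin{equation}\label{eq:first-term}
q\int_\Hh y_2(v^2-t^2)_+=q^2t^2\Bigl(\frac2{15}R_2^5+o(1)\Bigr).
\end{equation}

\emph{Step 4: comparison with the whole plane.}
The mean of $-\log|x-y|$ over $B_R\times B_R$ is $\frac14-\log R$. Hence \eqref{eq:G-average} and \eqref{eq:G-expansion} give
\[
\frac\pi q=\int_0^1\frac{d\xi}{s+\tau}-\gamma+\frac14-\log R_2+o(1).
\]
Since $\lambda\le k^2$, Lemma~\ref{lem:dual} applies in $\R^2$ to $g=\1_{B_{R_1}}$, where $R_1=\pi^{-1/2}$. With the kernel $\frac1{2\pi}K_0(\ell|x-y|)$, it gives
\[
\frac{2\pi}q\ge\log\frac2{\ell R_1}-\gamma+\frac14+o(1).
\]
For $\tau=\tau_*$ we have $\ell=k$, and equality holds by Step 1 applied to $\Phi$. Combining the two relations,
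\[
2\int_0^1\frac{d\xi}{s+\tau}\ge\log\frac1{c_*\ell}+o(1),\qquad\text{with equality if }\tau=\tau_* .
\]
The integral lies between $-\log(\tau+\ell)$ and $\log(1+1/\tau)$. Therefore $\tau^2/\ell\le c_*+o(1)$. For $\tau=\tau_*$ we also get $(\tau_*+k)^2/k\ge c_*-o(1)$, and hence $\tau_*^2/k\to c_*$.

\emph{Step 5: the tail dominates.}
If $z$ lies above $A$ and $y\in A$, then \eqref{eq:g} gives $g_\xi(z,y_2)\ge e^{-sz}/(s+\tau)$. Also $\mu\ge qt$ on $A$. Thus, for $|\xi|\le\ell$,
\[
\Bigl|\int_\R e^{-i\xi x_1}v(x_1,z)\,dx_1\Bigr|=\Bigl|\int_A e^{-i\xi y_1}g_\xi(z,y_2)\mu(y)\,dy\Bigr|
\ge(1-o(1))\,qt\,\frac{e^{-sz}}{s+\tau}.
\]
By Plancherel's theorem,
\[
\lambda\int_\Hh y_2v^2\ge(1-o(1))\,q^2t^2\,\frac{\ell^2}{2\pi}\int_{-\ell}^\ell\frac{d\xi}{4s^2(s+\tau)^2}
\ge(1-o(1))\,q^2t^2\,\frac{\ell}{16(\tau+2\ell)^2}.
\]
Since $c_*<1/3$, Step 4 shows that this is eventually at least $\frac3{16}q^2t^2$. As $R_2<1$ and $\frac2{15}<\frac3{16}$, formulae \eqref{eq:C-plane} and \eqref{eq:first-term} give $\cC(v)<0$ eventually. Every sequence has such a subsequence, which proves the proposition.
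\end{proof}

This completes the proof of Theorem~\ref{thm:bounds}, and of the sign assertions in Theorem~\ref{thm:main}(iv).

\section{Bounded domains}\label{sec:bounded}

\subsection{The exact transition}

\begin{proposition}[A single critical coefficient]\label{prop:transition}
For small $\eps$ there is $\tau_c(\eps)\in(0,\infty)$ such that all optimisers in $\Omega_\eps$ are attached for $\tau<\tau_c$, all are detached for $\tau>\tau_c$, and both kinds exist at $\tau_c$. Moreover, $\tau_c(\eps)\to\tau_*$.
\end{proposition}

\begin{proof}
Put $T_0=\frac12\min_\fO T>0$. In case (a) of Proposition~\ref{prop:compact}, $T(v_j)\to T(v)\ge2T_0$, and Lemma~\ref{lem:contact} shows that $v_j>t_j$ somewhere on the boundary. In case (b), \eqref{eq:agmon} shows that $A_j$ is detached and $T(v_j)\to0$.

Arguing by contradiction, we obtain the following alternative. Given $0<\eta<\tau_*$, for all small $\eps$ and all $\tau\in[0,\infty]$, every optimiser satisfies one of the conditions
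\begin{equation}\label{eq:gap}
\begin{aligned}
&A\text{ is attached},&&T(v)\ge T_0,&&\tau\le\tau_*+\eta;\\
&A\text{ is detached},&&T(v)\le T_0/2,&&\tau\ge\tau_*-\eta.
\end{aligned}
\end{equation}
In the same way, optimisers are uniformly bounded in $H^1$.

Let $v_1,v_2$ be optimisers at $\tau_1<\tau_2<\infty$. Adding the inequalities $E_{\tau_1}(v_1)\le E_{\tau_1}(v_2)$ and $E_{\tau_2}(v_2)\le E_{\tau_2}(v_1)$ gives $T(v_2)\le T(v_1)$. By \eqref{eq:gap}, if $v_2$ is attached, then so is $v_1$. Let $\tau_c$ be the supremum of the coefficients that admit an attached optimiser. Then $|\tau_c-\tau_*|\le\eta$, and the assertions for $\tau\ne\tau_c$ follow.

Now fix $\eps$ and let $\tau\to\tau_c$ from either side. The function $\Lambda_{\Omega_\eps}$ is concave, hence continuous at $\tau_c$. Along a subsequence, the optimisers converge weakly in $H^1$, and strongly in $L^2(\Omega_\eps)$ and $L^2(\partial\Omega_\eps)$. The limit, with its bathtub set, is an optimiser at $\tau_c$. The limit from the left has $T\ge T_0$, and the limit from the right has $T\le T_0/2$. By \eqref{eq:gap}, the first is attached and the second is detached.
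\end{proof}

We set $\alpha_c(\delta):=\tau_c(\eps)/\eps$.

\subsection{Exponential asymptotics and the incentre}

Let $Y_\ell$ be the decaying fundamental solution of $-\Delta+\ell^2$. As $|y|\to\infty$, uniformly for bounded $x$ and for $\ell$ near $k$,
\begin{equation}\label{eq:far}
\begin{gathered}
Y_\ell(y-x)=c_\ell|y|^{-(N-1)/2}e^{-\ell|y|}\bigl(e^{\ell x\cdot y/|y|}+o(1)\bigr),\\
\nabla Y_\ell(y-x)=\bigl(-\ell y/|y|+o(1)\bigr)Y_\ell(y-x).
\end{gathered}
\end{equation}
Here $c_\ell>0$ depends continuously on $\ell$.

\begin{lemma}[Interaction with a distant boundary]\label{lem:interaction}
Let $\eps_j\to0$, $\ell_j\to k$ and $\tau_j\to\tau\in(k,\infty]$. Let $X_j\ni0$ be translates of $\Omega_{\eps_j}$ with $d_j:=\dist(0,\partial X_j)\to\infty$. Write the Robin Green function of $-\Delta+\ell_j^2$ in $X_j$ as $G_j(x,y)=Y_{\ell_j}(x-y)-\cR_j(x,y)$. If $g_j$ are nonzero finite positive measures supported in a fixed ball, then
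\[
\langle g_j,\cR_jg_j\rangle=(1+o(1))\,2k\,\frac{\tau-k}{\tau+k}\int_{\partial X_j}(Y_{\ell_j}*g_j)^2 .
\]
\end{lemma}

\begin{proof}
We omit the index $j$ and put $U=Y_\ell*g$. Norms and inner products refer to $L^2(\partial X)$.

By \eqref{eq:far}, $U^2$ is comparable on $\partial X$ to $g(\R^N)^2|y|^{1-N}e^{-2\ell|y|}$. The area of $\partial X\cap B_r$ is at most $Cr^{N-1}$, and that of $\partial X\cap B_{d+1}$ is bounded below. Hence the points with $|y|>d+\sqrt d$ carry a vanishing fraction of $\|U\|^2$.

Since $d\le C/\eps$, the domain $X$ has an exterior tangent ball of radius $cd$ at every boundary point $y$. This ball is disjoint from $B_d$, so $|y+cd\,\nu|\ge(1+c)d$. For $|y|\le d+\sqrt d$ this gives $y\cdot\nu\ge d-C\sqrt d$, and hence $\nu-y/|y|\to0$. With \eqref{eq:far}, we conclude that
\begin{equation}\label{eq:normal}
\|\nabla U+\ell U\nu\|=o(\|U\|).
\end{equation}

Let $\cD$ be the Dirichlet-to-Neumann operator of $-\Delta+\ell^2$ in $X$. Its quadratic form is the least value of $\int_X(|\nabla w|^2+\ell^2w^2)$ among extensions $w$ of the boundary datum. There is a vector field $Z$ with $|Z|\le1$, $|\dv Z|\le C\eps$ and $Z=\nu$ on $\partial X$. Integrating $\dv(w^2Z)$ gives $\cD\ge\ell-C\eps$.

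Conversely, extend $U|_{\partial X}$ constantly along the normals. Multiply the extension by $e^{-\ell\dist(\cdot,\partial X)}$ and by a cutoff at distance $c/\eps$. By \eqref{eq:normal}, this gives $\langle U,\cD U\rangle\le(\ell+o(1))\|U\|^2$. The spectral probability measure $\varpi$ of $\cD$ associated with $U/\|U\|$ therefore satisfies
\begin{equation}\label{eq:spectral}
\int|\zeta-\ell|\,d\varpi(\zeta)\longrightarrow0 .
\end{equation}

The function $w=\cR g=U-Gg$ solves $(-\Delta+\ell^2)w=0$. Put $e=\partial_\nu U+\ell U$, so that $\|e\|=o(\|U\|)$. The boundary condition and Green's formula give
\[
w|_{\partial X}=(\cD+\tau_j)^{-1}\bigl((\tau_j-\ell)U+e\bigr),\qquad
\int w\,dg=\langle U,(\cD+\ell)w\rangle-\langle e,w\rangle .
\]
The operators $(\cD+\ell)(\cD+\tau_j)^{-1}$, $(\tau_j-\ell)(\cD+\tau_j)^{-1}$ and $(\cD+\tau_j)^{-1}$ are uniformly bounded. Hence
\[
\int w\,dg=\|U\|^2\Bigl(\int\frac{(\zeta+\ell)(\tau_j-\ell)}{\zeta+\tau_j}\,d\varpi(\zeta)+o(1)\Bigr).
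\]
If $\tau_j=\infty$, then $w=U$ on $\partial X$, and the same formula holds with integrand $\zeta+\ell$. In every case the integrand is $1$-Lipschitz in $\zeta\ge0$. The conclusion follows from \eqref{eq:spectral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We begin with $W_\eps$. Integrating over an $\eps$-neighbourhood of a nearest boundary point gives
\[
W_\eps(x)\ge c\,\eps^{N-1}e^{-2k\dist(x,\partial\Omega)/\eps}.
\]
At an incentre, $W_\eps\le Ce^{-2k\rho_\Omega/\eps}$. Thus $W_\eps$ attains its minimum, and
\begin{equation}\label{eq:W-location}
W_\eps(x)\le2\min W_\eps\quad\Longrightarrow\quad\dist(x,\partial\Omega)\ge\rho_\Omega-C\eps|\log\eps| .
\end{equation}

A detached optimiser exists for every $\alpha\ge\alpha_c(\delta)$. It is therefore enough to prove the assertions along a subsequence of an arbitrary sequence of detached optimisers $(A_j,v_j)$ with $\eps_j\to0$. Such a sequence falls under case (b) of Proposition~\ref{prop:compact}. In particular, $\tau_j\to\tau\ge\tau_*>k$ by Theorem~\ref{thm:bounds}. We may place the origin at the barycentre of $A_j$. Then $A_j\subset B_L$, and
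\[
\mu_j\longrightarrow\mu_0:=(\kappa+1)k^2\Phi\1_{B_{R_1}}\quad\text{in }L^2 .
\]

Write $\ell=\ell_j=\sqrt{\lambda_j}$. For $g\in L^2(X_j)$, extended by zero, Plancherel's theorem gives
\begin{equation}\label{eq:comparison}
\ell^2\langle g,G_jg\rangle-k^2\langle g,Y_k*g\rangle
=(\ell^2-k^2)\int_{\R^N}\frac{|\xi|^2\,|\hat g|^2\,d\xi}{(|\xi|^2+\ell^2)(|\xi|^2+k^2)}-\ell^2\langle g,\cR_jg\rangle .
\end{equation}
By Lemma~\ref{lem:dual}, both terms on the left are at most $\|g\|_2^2/(\kappa+1)$ if $g$ vanishes outside a set of measure one. The first term attains this bound for $g=\mu_j$. The second attains it for every translate $\tilde\mu_0$ of $\mu_0$ supported in $X_j$. For both choices, the integral tends to $\|\nabla\Phi\|_2^2=k^2$, because $Y_k*\mu_0=\Phi$. Hence
\begin{equation}\label{eq:sandwich}
(1+o(1))\langle\mu_j,\cR_j\mu_j\rangle\le\ell^2-k^2\le(1+o(1))\langle\tilde\mu_0,\cR_j\tilde\mu_0\rangle .
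\end{equation}

Centre $\tilde\mu_0$ at the point that corresponds to a minimiser of $W_{\eps_j}$. By \eqref{eq:W-location}, its distance from $\partial X_j$ is at least $c/\eps_j$. Lemma~\ref{lem:interaction} applies to both sides of \eqref{eq:sandwich}, and gives $0<\ell^2-k^2\le e^{-c/\eps_j}$.

By \eqref{eq:far}, both $Y_\ell*\mu_j$ and $Y_\ell*\tilde\mu_0$ equal $(a_\Phi+o(1))\rho^{-(N-1)/2}e^{-\ell\rho}$ on $\partial X_j$, where $\rho$ is the distance to the respective centre. Since $\rho\le C/\eps_j$, we may replace $\ell$ by $k$ in the exponential. The measure $\rho^{1-N}dS$ is invariant under scaling. With $\varkappa=2ka_\Phi^2(\tau-k)/(\tau+k)>0$, inequality \eqref{eq:sandwich} thus becomes
\[
(\varkappa+o(1))\,W_{\eps_j}(x_{D_j})\le\lambda_j-k^2\le(\varkappa+o(1))\min W_{\eps_j}.
\]
This proves \eqref{eq:exp-law} and the assertion on $W_\eps(x_D)$. The distance estimate follows from \eqref{eq:W-location}.
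\end{proof}

\subsection{First-order selection on the boundary branch}

We use the optimisers themselves as test functions, as del Pino and Felmer did for semilinear problems \cite{dPF}; see also \cite{FMPV,SSZ}. Since $\Theta$ preserves volume, only the energy has to be expanded, and $C^2$ regularity suffices.

\begin{lemma}[First-order transplantation]\label{lem:transplant}
Let $\eps_j\to0$ and $P_j\to P\in\partial\Omega$, and let $\tau_j$ be bounded. Suppose that $u_j\in H^1(\Omega_{\eps_j})$ and $w_j\in H^1(\Hh)$ are obtained one from the other by transplantation at $P_j$, and that their favourable sets correspond under $\Theta$. Assume \eqref{eq:agmon} for both sequences, and $w_j\to v\in\fO$ in $H^1(\Hh)$. Then the two weighted masses differ by $o(\eps_j)$, and
\[
E_{\tau_j}(u_j)=E_{\tau_j}(w_j)+\eps_jh_P\cC(v)+o(\eps_j).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:agmon}, cutoff errors are exponentially small. Up to these errors the weighted masses agree. With $p_j(y')=\nabla\psi_{P_j}(\eps_jy')$, and up to the same errors,
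\[
E_{\tau_j}(u_j)-E_{\tau_j}(w_j)
=\int_\Hh\bigl(-2\partial_Nw_j\;p_j\cdot\nabla'w_j+|p_j|^2(\partial_Nw_j)^2\bigr)
+\tau_j\int_{\partial\Hh}\Bigl(\sqrt{1+|p_j|^2}-1\Bigr)w_j^2 .
\]
We have $|p_j|\le C\eps_j|y'|$, so the terms containing $|p_j|^2$ are $O(\eps_j^2)$. Along a subsequence, $p_j/\eps_j\to\mathsf Sy'$ locally uniformly, where $\mathsf S$ is symmetric with trace $h_P$. The result follows from \eqref{eq:agmon} and \eqref{eq:isotropy}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $\eps_j\to0$, $\tau_j\to\tau\le\tau_*$ and $\lambda_j=\Lambda_{\Omega_{\eps_j}}(\tau_j)$. Transplanting any $\tilde v\in\fO_\tau$ to any $Q\in\partial\Omega$ gives
\begin{equation}\label{eq:upper}
\lambda_j\le\Lambda_\Hh(\tau)+(\tau_j-\tau)T(\tilde v)+\eps_jh_Q\cC(\tilde v)+o(\eps_j).
\end{equation}

Any sequence of attached optimisers has a subsequence in case (a) of Proposition~\ref{prop:compact}, with base points $P_j\to P$. Its transplants $w_j$ converge in $H^1(\Hh)$ to some $v\in\fO_\tau$ and have weighted mass $1+o(\eps_j)$. Lemma~\ref{lem:transplant} gives
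\[
\lambda_j=E_{\tau_j}(w_j)+\eps_jh_P\cC(v)+o(\eps_j).
\]
Transplanting $w_j$ back at an arbitrary point $Q$ gives
\[
\lambda_j\le E_{\tau_j}(w_j)+\eps_jh_Q\cC(v)+o(\eps_j).
\]
Hence $h_P\cC(v)\le h_Q\cC(v)$ for all $Q$. This is the location statement in (iii). With Propositions~\ref{prop:small-tau} and~\ref{prop:large-kappa}, it proves (iv).

Applying \eqref{eq:basic} to $w_j$ at the coefficient $\tau$, we also obtain
\begin{equation}\label{eq:lower}
\lambda_j\ge\Lambda_\Hh(\tau)+(\tau_j-\tau)\bigl(T(v)+o(1)\bigr)+\eps_jh_P\cC(v)+o(\eps_j).
\end{equation}
If $\tau<\tau_*$, all optimisers are eventually attached, so \eqref{eq:upper} and \eqref{eq:lower} prove \eqref{eq:first-law}. If $\tau=\tau_*$, we use (ii) as well. By monotonicity in $\alpha$, it gives $\lambda_j\le k^2+o(\eps_j)$ in all cases. It gives $\lambda_j=k^2+o(\eps_j)$ along detached subsequences, while \eqref{eq:lower} holds along attached ones. This proves \eqref{eq:first-law} for $\tau=\tau_*$.

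Finally take $\tau_j=\tau_c(\eps_j)$. A detached optimiser exists, so $\lambda_j=k^2+o(\eps_j)$. Then \eqref{eq:upper} gives $\liminf(\tau_j-\tau_*)/\eps_j\ge\sigma_*$. An attached optimiser also exists, so \eqref{eq:lower} gives $\limsup(\tau_j-\tau_*)/\eps_j\le\sigma_*$. This is \eqref{eq:alphac}.
\end{proof}

\subsection{The optimal set in a ball}

We apply polarisation \cite{BS} to the dual problem.

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
By Theorem~\ref{thm:main}(i), it suffices to show that detached optimal sets are concentric balls for small $\delta$. Take any sequence of them with $\eps_j\to0$ and $\tau_j\to\tau$, and centre $\Omega_{\eps_j}$ at the origin.

The rescaled barycentres $y_j$ satisfy $|y_j|\le C|\log\eps_j|$. Therefore $W_{\eps_j}(\eps_jy_j)/W_{\eps_j}(0)$ equals $1+o(1)$ times the mean of $e^{2ky_j\cdot\omega}$ over $\omega\in\mathbb S^{N-1}$. By Theorem~\ref{thm:main}(ii), $y_j\to0$. Thus $A_j\subset B_L$ for a fixed $L$.

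Apply Lemma~\ref{lem:interaction} and \eqref{eq:far} to unit point masses at $x$ and $y$, and to their sum. We obtain positive numbers $\eta_j\to0$ such that, locally uniformly,
\begin{equation}\label{eq:ball-kernel}
\eta_j^{-1}\cR_j(x,y)\longrightarrow\int_{\mathbb S^{N-1}}e^{k\omega\cdot(x+y)}\,d\omega .
\end{equation}
All derivatives converge too, because $(-\Delta_x-\Delta_y+2\ell_j^2)\cR_j=0$. We now omit the index $j$.

Consider a hyperplane at distance $b\in(0,L)$ from the origin. By rotation invariance, we may take it to be $\{x_1=b\}$. Let $\bar x$ denote reflection in it. On $\Sigma=B_L\cap\{x_1<b\}$, put $\mu_\pm(x)=\frac12(\mu(x)\pm\mu(\bar x))$. Then
\[
\langle\mu,G\mu\rangle=\iint_{\Sigma\times\Sigma}\bigl(\mathcal K_0\,\mu_+(x)\mu_+(y)+2\mathcal K_1\,\mu_-(x)\mu_+(y)+\mathcal K_2\,\mu_-(x)\mu_-(y)\bigr),
\]
where $\mathcal K_0$ does not depend on $\mu$, and
\begin{align*}
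\mathcal K_1&=\cR(\bar x,y)+\cR(\bar x,\bar y)-\cR(x,y)-\cR(x,\bar y),\\
\mathcal K_2&=G(x,y)-G(x,\bar y)-G(\bar x,y)+G(\bar x,\bar y).
\end{align*}

Write $x_1=b-a$ and $y_1=b-a'$, with $a,a'>0$. Since $|x-\bar y|^2-|x-y|^2=4aa'$, the kernel $Y_\ell$ contributes at least $caa'$ to $\mathcal K_2$. The kernel $\cR$ contributes $O(\eta aa')$. Thus $\mathcal K_2>0$ for large $j$.

Now regard $\mathcal K_1$ as a function of $a$ and $b$, with $a'$, $x'$ and $y'$ fixed; here $x'$ and $y'$ denote the coordinates parallel to the hyperplane. It vanishes for $a=0$. By the symmetry of the ball, it also vanishes for $b=0$. The derivative $\partial_a\partial_b\mathcal K_1$ is a sum of four values of $(\partial_{x_1}+\partial_{y_1})\partial_{x_1}\cR$ at points of a fixed bounded set. These values are positive for large $j$ by \eqref{eq:ball-kernel}. Hence $\mathcal K_1>0$. Both inequalities hold from an index that is independent of the hyperplane.

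Replacing $\mu_-$ by $|\mu_-|$ exchanges some values of $\mu$ at mirror points, so it preserves $\|\mu\|_2$ and $|\{\mu>0\}|$. It strictly increases $\langle\mu,G\mu\rangle$ unless $\mu_-\ge0$ almost everywhere. By Lemma~\ref{lem:dual}, $\mu(x)\ge\mu(\bar x)$ for almost every $x\in\Sigma$.

Any two points with $|x|<|z|<L$ are mirror images in such a hyperplane, with $x$ on the side of the origin. Since $\mu$ is continuous off the null set $\{v=t\}$, we get $\mu(x)\ge\mu(z)$ whenever both points lie outside that set. Therefore $A=\{\mu>0\}$ is a concentric ball, up to a null set.
\end{proof}

\section{Conclusion}

For small favourable volume, the optimal set changes regime exactly once as $\alpha$ runs from $0$ to $\infty$. It touches the boundary for $\alpha<\alpha_c(\delta)$ and lies near an incentre for $\alpha>\alpha_c(\delta)$. At $\alpha_c(\delta)$ the optimiser is not unique, in any $C^2$ domain. On the interior branch, the Robin condition multiplies the Dirichlet correction asymptotically by $(\alpha\eps-k)/(\alpha\eps+k)$. On the boundary branch, the mean curvature enters at first order for every $\tau\le\tau_*$.

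The main question left open is whether $\cC<0$ on all of $\fO$ for every $N$ and $\kappa$. By Theorem~\ref{thm:main}(iii), this would place every attached optimal set near a point of maximal mean curvature. We have proved the sign for small $\tau$, and for all $\tau\le\tau_*$ only in the plane with large contrast. Uniqueness of half-space optimisers and the next term in \eqref{eq:alphac} also remain open.

\end{document}
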